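\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\scshape\Large}{\thesection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\convdist}{\xrightarrow{\mathcal{L}}}
\newcommand{\convprob}{\xrightarrow{\mathbb{P}}}

\title{\bfseries A short proof of the limit law for\\ uniform temporal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The uniform temporal tree $\cT_{n,p}$ is the part of an infinite $n$-ary tree with independent uniform labels that can be reached from the root along decreasing labels below $p$. Atamanchuk, Devroye and Lugosi proved that $|\cT_{n,p}|/e^{np}$ has an exponential limit law, and found the joint limit law of the subtree sizes at the root. We give a short proof of their theorem. If $f$ is the generating function of the size, then $u=f/(1-f)$, viewed as a function of $p$, satisfies $-1\le u'+nu\le 0$. One integration gives the limit law, with an explicit error bound and for every $p=p(n)$ with $np\to\infty$. The same decomposition at the root gives a short proof that the height is asymptotic to $enp$.
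\end{abstract}

\tableofcontents

\section{Introduction}

When the edges of a network carry time stamps, an infection or a message can travel only along paths whose stamps are monotone. In sparse random temporal graphs, the set reached from one vertex is closely related to a random recursive tree (see \citealp{BKL,BLP}). \citet{ADL} introduced \emph{uniform temporal trees} as a model of this reachable set in which the underlying graph is itself a tree.

The model is defined as follows. Let $T_n$ be the infinite rooted tree in which every vertex has $n$ children. The root gets a deterministic label $p\in[0,1]$, and every other vertex $v$ gets an independent label $\ell_v$, uniform on $[0,1]$. One may think of $\ell_v$ as the time stamp of the edge above $v$. The tree $\cT_{n,p}$ consists of the vertices $v$ such that the labels strictly decrease along the path from the root to $v$. In particular, $\cT_{n,0}$ is a single vertex, and $\cT_{n,p}$ grows with $p$.

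The main theorem of \citet{ADL} is a limit law for the size of $\cT_{n,p}$. Their proof couples the labels with a binary branching random walk through uniform spacings. It also needs a second moment bound, a comparison between forests of siblings and single trees, and the identification of a martingale limit. The purpose of this note is to replace all of these steps by one linear differential inequality.

The next section states the results and relates the argument to earlier work. The proofs occupy the remaining three sections.

\section{Results}

We write $|T|$ for the number of vertices of a tree $T$, and $\cT_{n,p}(v)$ for the subtree formed by $v$ and its descendants in $\cT_{n,p}$. The arrows $\convdist$ and $\convprob$ stand for convergence in distribution and in probability. The variables $E,E_1,E_2,\ldots$ are exponential with mean one, the variables $U_1,U_2,\ldots$ are uniform on $[0,1]$, and all of them are independent.

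We begin with the size. For fixed $p\in(0,1]$, the following statement is Theorem 2.1 of \citet{ADL}.

\begin{theorem}\label{sizethm}
For all $n$ and $p$, we have $\ex|\cT_{n,p}|=e^{np}$. If $p=p(n)\in(0,1]$ and $np\to\infty$ as $n\to\infty$, then
\[
\frac{|\cT_{n,p}|}{e^{np}}\convdist E~.
\]
Furthermore, let $v_1,v_2,\ldots$ be the children of the root in $\cT_{n,p}$, in decreasing order of their labels. Then, for every fixed $m\ge1$,
\[
\left(\frac{|\cT_{n,p}(v_1)|}{e^{np}},\ldots,\frac{|\cT_{n,p}(v_m)|}{e^{np}}\right)
\convdist\left(E_1U_1,\,E_2U_1U_2,\,\ldots,\,E_mU_1\cdots U_m\right),
\]
where $|\cT_{n,p}(v_i)|$ is read as $0$ if the root has fewer than $i$ children.
\end{theorem}

\begin{remark}
The proof gives a rate. The Laplace transforms of $|\cT_{n,p}|/e^{np}$ and $E$ differ by at most $1/n+e^{-np}$ on all of $[0,\infty)$; see \eqref{laplace}.
\end{remark}

Theorem \ref{sizethm} is proved in Section \ref{sec:size}, from two observations made in Section \ref{sec:gf}:
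\begin{enumerate}
\item Splitting the tree at the root gives a closed equation for $f(p)=\ex s^{|\cT_{n,p}|}$.
\item In terms of the odds $u=f/(1-f)$, this equation is linear up to an error of at most one.
\end{enumerate}
The only outside result needed is the continuity theorem for Laplace transforms: for random vectors $X_n,X$ in $[0,\infty)^m$, if $\ex e^{-\lambda\cdot X_n}\to\ex e^{-\lambda\cdot X}$ for all $\lambda\in[0,\infty)^m$, then $X_n\convdist X$ \citep[Theorem 5.3]{Kallenberg}.

The other long proof in \citet{ADL} concerns the height $H_{n,p}$, the largest depth of a vertex of $\cT_{n,p}$. Section \ref{sec:height} gives a short proof of this result (their Theorem 2.2) as well.

\begin{theorem}\label{heightthm}
If $p=p(n)\in(0,1]$ and $np\to\infty$ as $n\to\infty$, then
\[
\frac{H_{n,p}}{np}\convprob e
\qquad\text{and}\qquad
\frac{H_{n,p}}{\log|\cT_{n,p}|}\convprob e~.
\]
\end{theorem}

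Monotone paths in randomly labelled trees have also been studied under the name of accessibility percolation \citep{NK}, and recursions at the root are a known tool there. \citet[Section 2.1]{Chen} gives the recursion for the generating function of a single generation of the present tree, and also compares the tree with its Poisson analogue. \citet{BBS} write a similar recursion for a tree whose arity drops by one at each level, and prove an exponential limit law for the number of accessible leaves. Their recursion changes the arity, and they reach the limit by conditioning on the first levels and estimating second moments. For the \emph{total} size of $\cT_{n,p}$, the recursion involves neither a generation number nor a change of arity, so it can be differentiated into an ordinary differential equation. Differential equations in the label threshold appear in other problems with uniform labels, such as greedy independent sets \citep{KMMS}.

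Our choice of the variable $u$ comes from the classical fact that the population of a Yule process is geometric, with a generating function that solves a logistic equation \citep{Yule,Kendall}. What this note adds is the uniform comparison with that solution in Lemma \ref{odds}, and the resulting proof of Theorem \ref{sizethm}.

For $p=1$, the first order of the height already follows from \citet{RZ}, and \citet{Chen} found the logarithmic correction. Our proof of Theorem \ref{heightthm} is an analytic version of the block argument of \citet{Biggins}, which \citet{ADL} also follow. Its last step uses the many children of the root, as in \citet{Chen}.

\section{The generating function}\label{sec:gf}

Each of the $n^k$ vertices at depth $k$ in $T_n$ belongs to $\cT_{n,p}$ with probability $p^k/k!$. Therefore
\begin{equation}\label{mean}
\ex|\cT_{n,p}|=\sum_{k\ge0}\frac{(np)^k}{k!}=e^{np},
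\end{equation}
and the tree is almost surely finite.

The definition also gives the following \emph{branching property}. Condition on the labels of the $n$ children of the root in $T_n$. A child with label $y\ge p$ is discarded, a child with label $y<p$ is the root of a copy of $\cT_{n,y}$, and these copies are independent.

\begin{lemma}\label{odds}
Let $n\ge1$ and $s\in(0,1)$, and put $f(p)=\ex s^{|\cT_{n,p}|}$. For every $p\in[0,1]$,
\[
\frac{s\,e^{-np}}{1-s}-\frac1n\;\le\;\frac{f(p)}{1-f(p)}\;\le\;\frac{s\,e^{-np}}{1-s}~.
\]
\end{lemma}

\begin{proof}
The function $f$ is non-increasing, with $0<f\le f(0)=s$. By the branching property,
\[
f(p)=s\,g(p)^n,\qquad\text{where}\quad g(p)=1-p+\int_0^pf(y)\,dy\in(0,1]~.
\]
Since $g$ is continuous, so is $f$. Hence both are continuously differentiable, with $g'=f-1$ and $f'=-nf(1-f)/g$. Thus $u=f/(1-f)$ satisfies $u'=-nu/g$, and
\[
-(u'+nu)=\frac{nu(1-g)}{g}=\frac{s\,ng^{n-1}(1-g)}{1-sg^n}~.
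\]
The right-hand side lies in $[0,1]$, because
\[
ng^{n-1}(1-g)\le(1+g+\cdots+g^{n-1})(1-g)=1-g^n\le1-sg^n.
\]
So $-e^{ny}\le(e^{ny}u(y))'\le0$ for $y\in[0,1]$. Integrating over $[0,p]$ gives
\[
-\frac{e^{np}}{n}\le e^{np}u(p)-u(0)\le0~.
\]
As $u(0)=s/(1-s)$, this is the claim.
\end{proof}

\begin{remark}
If each vertex has a Poisson$(n)$ number of children instead of exactly $n$, then $g^n$ is replaced by $e^{-n(1-g)}$, and $u'=-nu$ holds exactly. This is the Yule process at time $np$, whose population is geometric with mean $e^{np}$. The lemma says that passing to the $n$-ary tree changes $u$ by at most $1/n$, uniformly in $s$ and $p$.
\end{remark}

\section{The size}\label{sec:size}

\begin{proof}[Proof of Theorem \ref{sizethm}]
The mean was computed in \eqref{mean}. For $\lambda\ge0$, let
\[
\varphi_{n,p}(\lambda)=\ex\exp\left(-\lambda|\cT_{n,p}|/e^{np}\right).
\]
For $\lambda>0$, apply Lemma \ref{odds} with $s=e^{-z}$ and $z=\lambda e^{-np}$. Since $s/(1-s)=1/(e^z-1)$ lies between $1/z-1$ and $1/z$, we get
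\[
\frac1\lambda-e^{-np}-\frac1n\le\frac{\varphi_{n,p}(\lambda)}{1-\varphi_{n,p}(\lambda)}\le\frac1\lambda~.
\]
The map $x\mapsto x/(1+x)$ is increasing and $1$-Lipschitz on $[0,\infty)$, so
\begin{equation}\label{laplace}
0\le\frac1{1+\lambda}-\varphi_{n,p}(\lambda)\le\frac1n+e^{-np}.
\end{equation}
This holds for all $n\ge1$ and $p\in[0,1]$, and trivially also for $\lambda=0$. As $1/(1+\lambda)=\ex e^{-\lambda E}$, the first limit law follows.

For the joint law, take $n\ge 2m$, and let $A_n$ be the event that the root has at least $m$ children in $\cT_{n,p}$. On $A_n$, the vector $(n(p-\ell_{v_i}))_{i\le m}$ takes values in $\Delta=\{0<t_1<\cdots<t_m\}$, with sub-probability density
\[
\rho_n(t)=\frac{n(n-1)\cdots(n-m+1)}{n^m}\left(1-\frac{t_m}{n}\right)^{n-m}\1_{\{t_m<np\}}~.
\]
Indeed, we choose the $m$ children in order, and the other $n-m$ labels must avoid the interval $(p-t_m/n,p)$. We have $\rho_n(t)\to e^{-t_m}$ and $\rho_n(t)\le e^{-t_m/2}$, and this bound is integrable on $\Delta$. Fix $\lambda_1,\ldots,\lambda_m\ge0$. By the branching property, \eqref{laplace} and dominated convergence,
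\begin{align*}
\ex\left[\1_{A_n}\exp\left(-\sum_{i=1}^m\lambda_i\frac{|\cT_{n,p}(v_i)|}{e^{np}}\right)\right]
&=\int_{\Delta\cap\{t_m<np\}}\rho_n(t)\prod_{i=1}^m\varphi_{n,\,p-t_i/n}\left(\lambda_ie^{-t_i}\right)dt\\
&\to\int_\Delta e^{-t_m}\prod_{i=1}^m\frac1{1+\lambda_ie^{-t_i}}\,dt~.
\end{align*}
The variables $-\log U_i$ are independent standard exponentials, so $e^{-t_m}$ is the density on $\Delta$ of their partial sums $(-\log(U_1\cdots U_i))_{i\le m}$. The limit therefore equals
\[
\ex\prod_{i=1}^m\frac1{1+\lambda_iU_1\cdots U_i}=\ex\exp\left(-\sum_{i=1}^m\lambda_iE_iU_1\cdots U_i\right).
\]
Taking all $\lambda_i=0$ shows that $\prob(A_n)\to1$. We may thus drop the indicator $\1_{A_n}$, and the continuity theorem finishes the proof.
\end{proof}

\section{The height}\label{sec:height}

For $k\ge0$ and $t\in[0,n]$, let $a_k(t)=\prob(H_{n,t/n}\ge k)$. Each $a_k$ is non-decreasing, and $a_0=1$. The height is at most $k$ exactly when no child of the root has a subtree of height at least $k$. Hence the branching property gives
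\begin{equation}\label{heightrec}
1-a_{k+1}(t)=\left(1-\frac1n\int_0^ta_k(y)\,dy\right)^n\le\exp\left(-\int_0^ta_k(y)\,dy\right).
\end{equation}
We first show that a fixed positive lower bound on $a_k(t)$ propagates at any speed below $e$.

\begin{lemma}\label{blocks}
For every $\gamma\in(0,e)$ there are an integer $L\ge1$ and a number $\delta>0$, depending only on $\gamma$, such that, with $\tau=L/\gamma$,
\[
a_{iL}(i\tau)\ge\delta\qquad\text{for all integers }0\le i\le n/\tau~.
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(\gamma/e,1)$. Since $(L!)^{1/L}\sim L/e$, we can choose $L$ with $(\theta\tau)^L\ge L!$. Then choose $\delta\in(0,1)$ so small that $1-e^{-z}\ge\theta z$ for $0\le z\le\delta e^\tau$.

Suppose that $a_k(r)\ge\delta$ and $r+\tau\le n$. We claim that, for every $j\ge0$,
\begin{equation}\label{induction}
a_{k+j}(r+t)\ge\delta\,\frac{(\theta t)^j}{j!}\qquad\text{for }0\le t\le\tau~.
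\end{equation}
For $j=0$, this is the monotonicity of $a_k$. If it holds for $j$, then
\[
\int_0^{r+t}a_{k+j}(y)\,dy\ge z,\qquad\text{where}\quad z=\delta\,\frac{\theta^jt^{j+1}}{(j+1)!}\le\delta e^\tau.
\]
So \eqref{heightrec} gives $a_{k+j+1}(r+t)\ge1-e^{-z}\ge\theta z$, which is \eqref{induction} for $j+1$.

Taking $j=L$ and $t=\tau$ in \eqref{induction} yields $a_{k+L}(r+\tau)\ge\delta$. The lemma follows by induction on $i$, starting from $a_0(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heightthm}]
If $\gamma>e$ and $k=\lceil\gamma np\rceil$, then the union bound gives
\[
\prob(H_{n,p}\ge k)\le\frac{(np)^k}{k!}\le\left(\frac e\gamma\right)^k\to0~.
\]
If $0<\gamma<e$, take $L,\delta,\tau$ from Lemma \ref{blocks}, and for $np\ge1$ put $i=\lfloor(np-\sqrt{np})/\tau\rfloor$. Then $a_{iL}\ge\delta$ on the interval $[i\tau,np]$, whose length is at least $\sqrt{np}$. By \eqref{heightrec},
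\[
\prob(H_{n,p}\le iL)=1-a_{iL+1}(np)\le e^{-\delta\sqrt{np}}\to0~.
\]
Since $iL/(np)\to\gamma$, the two bounds show that $H_{n,p}/(np)\convprob e$. Finally, Theorem \ref{sizethm} gives $\log|\cT_{n,p}|-np\convdist\log E$. Thus $(\log|\cT_{n,p}|)/(np)\convprob1$, and the second limit follows.
\end{proof}

\end{document}
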